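\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}

\title{Packing multicuts and labeling taxonomies in trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of ``multicut packing'' in trees consists of a tree on $n$
nodes and $k$ commodities, each a list of node pairs. We must choose a
multicut for every commodity so that no edge is used by many of them. A
special case is taxonomy labeling, which asks to complete a partial
assignment of $k$ attributes to the nodes while minimizing the largest
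Hamming distance across an edge. Rabani, Schulman and Swamy (SODA'08)
introduced both problems. They gave an $O(\log^2 k)$ approximation and
showed that the natural LP has integrality gap $\Omega(\log k)$.

We close this gap. We give a deterministic LP-rounding algorithm with ratio
$O(\min\{\log k,\log\log n\})$, which matches the integrality gap for all
$n$ and $k$. We also show that no method can do much better. For some
constant $\gamma>0$ it is NP-hard to approximate either problem within
$(\log\log n)^{\gamma}$, and a ratio of $(\log k)^{\gamma}$ would refute the
Exponential Time Hypothesis. Both lower bounds hold for binary attributes.
\end{abstract}

\section{Introduction}

This paper is about {\em multicut packing in trees} (MPT). We are handed a
tree and $k$ instances of the multicut problem on it. One solution has to
be chosen for each instance, and the load of an edge is the number of
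chosen solutions that use it. The objective is the largest load or, when
edges have capacities, the largest ratio of load to capacity.

Rabani, Schulman and Swamy~\cite{RSS08} arrived at this problem through
{\em taxonomy labeling}. There each node of a tree is described by $k$
attributes, only some of whose values are known. The missing values should
be filled in so that every two adjacent nodes differ in few attributes. For
a single attribute, the edges across which its value changes must separate
every two nodes with different known values. Thus each attribute is a
commodity, and the Hamming distance across an edge is the load of that
edge.

The main result of~\cite{RSS08} for these problems is an $O(\log^2 k)$
approximation based on a linear program. The same paper shows that this
program has integrality gap $\Omega(\log k)$, even for taxonomy labeling
with binary attributes. We know of no improvement to either bound since
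then. In terms of the number $n$ of nodes, standard randomized rounding
gives $O(\log n/\log\log n)$. Two questions remain. What is the true
integrality gap? And could an algorithm that does not rely on this program
achieve a constant factor?

\medskip\noindent
{\bf Our results \& techniques.} We answer both questions. The integrality
gap is $\Theta(\min\{\log k,\log\log n\})$, and a deterministic
polynomial-time algorithm attains it. No constant factor is possible unless
P$\,=\,$NP. In fact a ratio of $(\log\log n)^{\gamma}$ is NP-hard to obtain,
and a ratio of $(\log k)^{\gamma}$ is impossible under the Exponential Time
Hypothesis (ETH), where $\gamma>0$ is an absolute constant. So each of the
two terms in our guarantee is optimal up to its exponent.

The algorithm roots the tree and rounds the fractional solution one edge at
a time, from the top down. Each commodity accumulates the fractional length
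that it has travelled without being cut, and each edge cuts the commodities
that have accumulated the most. A decision depends only on the edges above
it, so the analysis reduces to an online scheduling problem along a single
root-to-leaf path. With $m$ competing commodities, $O(\log m)$ cuts per unit
of capacity keep all accumulated lengths small. We then stagger the
commodities so that at most $O(\log n)$ of them compete at any node.

The hardness result needs a different idea. The integrality gap instances
have exponential size in $k$, and such instances are easy for dynamic
programming. We build a gadget around a family of ``experts'', each of which
can serve some of the attributes at load $1$. The gadget branches over
everything that the experts might do. Our main lemma says that any solution
of load $s$, however it is produced, serves essentially no more than some
$4s^2$ experts can serve together. When the experts are the satisfying
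assignments of a constraint, a solution of small load therefore yields a
short list of satisfying assignments. This is enough for a reduction from
Label Cover.

\medskip\noindent
{\bf Related work.} Multicut in trees with one commodity and the sum
objective is APX-hard and has a $2$ approximation~\cite{GVY97}. When every
node is either fully labeled or unlabeled, taxonomy labeling is called label
extension. For this case Rabani et al.~\cite{RSS08} improved an $O(\log n)$
approximation of Ravi and Kececioglu~\cite{RK98} to a constant. On a star
with fully labeled leaves it is the closest string problem, which has a
PTAS~\cite{LMW02}. Our lower bound shows that partially labeled nodes make
the problem strictly harder.

The scheduling problem behind our algorithm is a {\em cup game}, and the
algorithm borrows its ingredients from that literature. Dietz and
Sleator~\cite{DS87} proved that flushing the fullest cup keeps the backlog
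logarithmic, and Dietz and Raman~\cite{DR91} obtained a doubly logarithmic
backlog with randomization. From Bender, Farach-Colton and
Kuszmaul~\cite{BFK19} we take the use of random offsets to limit the number
of active cups, and the analysis of the greedy rule by an exponential
potential. Games in which the number of processors varies, as our
capacities do, are studied in~\cite{KW21,KN22}. What we add on the
algorithmic side is the connection to multicut packing, together with a
short deterministic treatment that handles all branches of the tree at
once.

The reduction starts from the Label Cover instances of Moshkovitz and
Raz~\cite{MR10}. It encodes labels by a truncated long code~\cite{BGS98},
and groups edges into tests in which some two provers must agree, as in
Feige's proof system for set cover~\cite{Fei98}. We have not seen the
expert gadget or its analysis elsewhere.

\section{Definitions and results}
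\label{sec:results}

Logarithms are to base $2$ unless written $\ln$. In asymptotic bounds we
assume $k\ge 2$ and $n\ge 4$.

An instance of the MPT is a tree $T=(V,E)$ with $n$ nodes, positive edge
capacities $c_e$, and $k$ commodities. Commodity $a\in[k]$ is a set
$\mathcal{P}_a$ of nonempty paths of $T$, namely the paths that join its
pairs. A solution consists of sets $F_1,\dots,F_k\subseteq E$ such that
$F_a$ meets every path in $\mathcal{P}_a$. The {\em load} of an edge is
$\ell_e=|\{a: e\in F_a\}|$, and we minimize $\max_e \ell_e/c_e$.

An instance of {\em taxonomy labeling} is a tree, $k$ attributes with a
finite alphabet, and prescribed values for some of the (node, attribute)
pairs. A {\em completion} gives every node a value for every attribute and
respects the prescribed ones. Its {\em cost} is the maximum, over edges, of
the number of attributes on which the two endpoints differ.

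As observed in~\cite{RSS08}, this is a special case of the MPT with unit
capacities. Let $\mathcal{P}_a$ consist of the paths between nodes with
different prescribed values of attribute $a$. In any completion, the edges
across which $a$ changes meet all these paths. Conversely, given $F_a$, each
component of $T-F_a$ contains at most one prescribed value of $a$, so we can
make $a$ constant on the component. We prove upper bounds for the MPT and
lower bounds for taxonomy labeling.

For positive integer capacities we use the following relaxation. It is the
program of~\cite{RSS08}, in the capacitated form used by Barman and
Chawla~\cite{BC09} for packing multiway cuts.
\begin{equation}
\boxed{\;
\begin{aligned}
\textstyle\sum_{e\in P} x_{a,e} &\ge 1 && \forall a\in[k],\ P\in\mathcal{P}_a\\
\textstyle\sum_{a} x_{a,e} &\le c_e && \forall e\in E\\
x_{a,e} &\in[0,1] && \forall a\in[k],\ e\in E
\end{aligned}\;}
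\tag{MPT-LP}\label{eq:LP}
\end{equation}

Fix a feasible solution $x$ and root $T$ at any node. We write an edge as
$(p,v)$, where $p$ is the parent of $v$. A path is {\em vertical} if it runs
from a node to one of its descendants. For a path $P$ let
$x_a(P)=\sum_{e\in P}x_{a,e}$ and $c(P)=\sum_{e\in P}c_e$. Let $d_a(v)$ be
the $x_a$-length of the path from the root to $v$.

\begin{definition}
Given offsets $\theta_1,\dots,\theta_k\in[0,\frac14)$, commodity $a$
{\em marks} the edge $e=(p,v)$ if the interval $(d_a(p),d_a(v)]$ contains a
point of $\theta_a+\frac14\mathbb{Z}$. We write $\mu_e$ for the number of
commodities that mark $e$.
\end{definition}

Cutting every marked edge gives a feasible solution, but its load may be
large. The algorithm instead treats a mark as a request to cut the commodity
soon. The first lemma says that requests can be spread out, and the second
that they can then be served.

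\begin{lemma}
\label{lem:marks}
Given a feasible solution to \eqref{eq:LP}, one can compute in deterministic
polynomial time offsets such that $\sum_{e\in P}\mu_e\le 6c(P)+2\log n$ for
every vertical path $P$.
\end{lemma}

\begin{lemma}
\label{lem:round}
Let $m=\min\{k,\lceil 2\log n\rceil\}$. Given a feasible solution to
\eqref{eq:LP} and offsets as in Lemma~\ref{lem:marks}, algorithm {\em Flush}
produces a solution to the MPT with $\ell_e\le 20\lceil\log 4m\rceil\,c_e$
for every edge $e$.
\end{lemma}

Both are proved in Section~\ref{sec:rounding}. Together they give our
algorithmic result.

\begin{theorem}
\label{thm:alg}
The MPT, and hence taxonomy labeling, has a deterministic polynomial-time
$O(\min\{\log k,\log\log n\})$ approximation.
\end{theorem}

\begin{proof}
Assume that some commodity has a path to cut. Then $\OPT=j/c_e$ for some
edge $e$ and some $j\in[k]$. For each number $\lambda$ of this form, replace
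every capacity $c_e$ by $\lfloor\lambda c_e\rfloor$ and contract the edges
whose new capacity is zero. Discard $\lambda$ if this collapses a path of
some commodity to a point. Take the least remaining $\lambda$ for which
\eqref{eq:LP} is feasible. Then $\lambda\le\OPT$, and
Lemmas~\ref{lem:marks} and~\ref{lem:round} give loads at most
$20\lceil\log 4m\rceil\,\lambda c_e$.
\end{proof}

The next lemma is our main technical contribution. It is proved in
Section~\ref{sec:hard}.

\begin{lemma}
\label{lem:reduction}
There is a constant $C\ge1$ with the following property. Given a 3-CNF
formula of length $N$ and an integer $s$ with $2\le s\le\log N$, one can
construct an instance of binary taxonomy labeling with
\[
k\le N^C\,2^{s^C}\qquad\text{and}\qquad n\le N^C\,2^{2^{s^C}},
\]
in deterministic time polynomial in this bound on $n$. If the formula is
satisfiable then the instance has a completion of cost at most $1$.
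Otherwise every completion has cost more than $s$.
\end{lemma}

\begin{theorem}
\label{thm:hard}
There is a constant $\gamma>0$ such that binary taxonomy labeling, and hence
the MPT, has
\begin{enumerate}
\item no polynomial-time $(\log\log n)^{\gamma}$ approximation unless
  {\rm P}$\,=\,${\rm NP}, and
\item no polynomial-time $(\log k)^{\gamma}$ approximation unless the ETH
  fails.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\gamma=1/(2C)$ and let $N$ be large. For the first part take
$s=\lfloor(\log\log N)^{1/C}\rfloor$. The reduction runs in polynomial time
and $n\le N^{C+1}$. Hence $(\log\log n)^\gamma\le s$, and the approximation
would decide satisfiability.

For the second part take $s=\lfloor(\frac12\log N)^{1/C}\rfloor$. Now
$k\le N^{C+1}$, so $(\log k)^\gamma\le s$, and the instance is built in time
$2^{O(\sqrt N)}$. The approximation would decide formulas of length $N$ in
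time $2^{O(\sqrt N)}$. By the sparsification lemma~\cite{IPZ01} this
contradicts the ETH.
\end{proof}

Finally, Section~\ref{sec:gap} shows that the rounding cannot be improved by
more than a constant factor.

\begin{theorem}
\label{thm:gap}
On instances with at most $n$ nodes and at most $k$ commodities, the
integrality gap of \eqref{eq:LP} is $\Theta(\min\{\log k,\log\log n\})$. The
lower bound holds for binary taxonomy labeling.
\end{theorem}

\section{Rounding fractional multicut packings}
\label{sec:rounding}

Throughout this section $x$ is feasible for \eqref{eq:LP}. Since
$x_{a,e}\le1$, we may lower every capacity larger than $k$ to $k$.

\subsection{Choosing the offsets (proof of Lemma~\ref{lem:marks})}

For a vertical path $P$ from $u$ down to $v$, let $\nu_{a,P}$ be the number
of points of $\theta_a+\frac14\mathbb{Z}$ in $(d_a(u),d_a(v)]$. Commodity
$a$ marks at most $\nu_{a,P}$ edges of $P$. Define
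\[
\Psi=\sum_{P} 2^{\,\sum_a\nu_{a,P}-6c(P)},
\]
where the sum is over the fewer than $n^2$ nonempty vertical paths. It is
enough to find offsets with $\Psi\le n^2$, because then every exponent is at
most $2\log n$.

Suppose first that the offsets are independent and uniform in
$[0,\frac14)$. Let $\xi=4x_a(P)$, and let $\{\xi\}$ be its fractional part.
Then $\nu_{a,P}$ equals $\lfloor\xi\rfloor+1$ with probability $\{\xi\}$,
and equals $\lfloor\xi\rfloor$ otherwise. So
\[
\Ex\big[2^{\nu_{a,P}}\big]=2^{\lfloor\xi\rfloor}(1+\{\xi\})\le\exp(4x_a(P)).
\]
By independence and the capacity constraints,
$\Ex\big[2^{\sum_a\nu_{a,P}}\big]\le\exp(4c(P))\le2^{6c(P)}$. Therefore
$\Ex[\Psi]\le n^2$.

We now fix the offsets one at a time by the method of conditional
expectations. The residues of the numbers $d_a(v)$ modulo $\frac14$ divide
$(0,\frac14)$ into at most $n+1$ open intervals. As a function of
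$\theta_a$, the conditional expectation of $\Psi$ is constant on each of
them. So the midpoint of one of these intervals does not increase it. Each
conditional expectation is a sum of at most $n^2$ explicit products of
rationals of polynomial length, and can be evaluated exactly. At the end
$\Psi\le n^2$. \qed

\subsection{Choosing the cuts (proof of Lemma~\ref{lem:round})}

Algorithm {\em Flush} appears in Figure~\ref{fig:flush}. At each node $v$ it
keeps a set $A_v$ of {\em active} commodities. These have marked an edge
above $v$ and have not been cut on that edge or after it. The {\em level}
$w_a(v)$ of an active commodity is the $x_a$-length that it has travelled
since becoming active. We put $w_a(v)=0$ when $a\notin A_v$.

\begin{figure}[t]
\begin{small}
\rule{\textwidth}{0.01in}
{\bf Input:} A rooted tree, a feasible solution $x$ to \eqref{eq:LP}, and
offsets from Lemma~\ref{lem:marks}.\\
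{\bf Output:} Multicuts $F_1,\dots,F_k$.\\
\rule{\textwidth}{0.01in}
\begin{enumerate}
\item Let $m=\min\{k,\lceil2\log n\rceil\}$ and $\eta=4\lceil\log 4m\rceil$.
  Start with all $F_a$ empty, and with no active commodity at the root.
\item For each edge $e=(p,v)$, in order of increasing depth:
  \begin{enumerate}
  \item Let $B$ be the union of $A_p$ and the commodities that mark $e$. For
    $a\in B$ let $w'_a=w_a(p)+x_{a,e}$.
  \item Select the $\min\{|B|,5\eta c_e\}$ commodities of $B$ with the
    largest values $w'_a$. Add $e$ to $F_a$ for each selected $a$.
  \item Let $A_v$ consist of the other commodities of $B$, and set
    $w_a(v)=w'_a$ for $a\in A_v$.
  \end{enumerate}
\end{enumerate}
\rule{\textwidth}{0.01in}
\end{small}
\caption{Algorithm {\em Flush}, which rounds a fractional multicut packing
from the root down.}
\label{fig:flush}
\end{figure}

The bound on the loads is built into the algorithm. To prove feasibility we
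first bound the number of active commodities, and then their levels.

\begin{lemma}
\label{lem:queue}
For every node $v$ we have $|A_v|\le m$.
\end{lemma}

\begin{proof}
Clearly $|A_v|\le k$. For an edge $e=(p,v)$ we have
$|A_v|\le\max\{0,\,|A_p|+\mu_e-5\eta c_e\}$. By induction,
$|A_v|\le\sum_{e\in P}(\mu_e-5\eta c_e)$ for some vertical path $P$ that
ends at $v$ and may be empty. Since $5\eta\ge6$, Lemma~\ref{lem:marks} bounds
this sum by $2\log n$.
\end{proof}

\begin{lemma}
\label{lem:level}
For every node $v$ and commodity $a$ we have $w_a(v)\le\frac14$.
\end{lemma}

\begin{proof}
Let $\Phi(v)=\sum_{a\in A_v}\big(2^{\eta w_a(v)}-1\big)$. We show by
induction on the depth that $\Phi(v)\le3m$. The lemma follows, since then
$2^{\eta w_a(v)}\le4m\le2^{\eta/4}$.

The potential is zero when $A_v$ is empty, in particular at the root. So
consider an edge $e=(p,v)$ with $A_v\neq\emptyset$, and let $\omega$ be the
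largest level at $v$. If $2^{\eta\omega}\le4$, then $\Phi(v)\le3m$ by
Lemma~\ref{lem:queue}. Assume that $2^{\eta\omega}>4$. We show that
$\Phi(v)\le\Phi(p)$.

For $a\in A_v$, the term of $a$ grows by
\[
2^{\eta w_a(v)}\big(1-2^{-\eta x_{a,e}}\big)\le2^{\eta\omega}\,\eta\,x_{a,e}.
\]
These increases add up to at most $\eta c_e2^{\eta\omega}$.

On the other hand, $A_v$ is nonempty, so exactly $5\eta c_e$ commodities
were selected, each with $w'_a\ge\omega$. At most $\eta c_e$ commodities
have $x_{a,e}>1/\eta$. Hence at least $4\eta c_e$ of the selected ones have
$w_a(p)\ge\omega-1/\eta$. Each of these contributes at least
$2^{\eta\omega}/2-1\ge2^{\eta\omega}/4$ to $\Phi(p)$ and nothing to
$\Phi(v)$. The total decrease is at least $\eta c_e2^{\eta\omega}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Every load is at most $5\eta c_e=20\lceil\log4m\rceil c_e$. Suppose that
$F_a$ misses a path of $\mathcal{P}_a$. That path is the union of two
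vertical paths, and one of them, say $P$, has $x_a(P)\ge\frac12$. Let $P$
run from $u$ down to $u'$.

The interval $(d_a(u),d_a(u)+\frac14]$ contains a point of
$\theta_a+\frac14\mathbb{Z}$. So $a$ marks an edge $(p,v)$ of $P$ with
$d_a(p)<d_a(u)+\frac14$. As $a$ is never selected on $P$, it is active from
$v$ down to $u'$. Therefore $w_a(u')\ge d_a(u')-d_a(p)>\frac14$, contrary to
Lemma~\ref{lem:level}.
\end{proof}

\section{Hardness of approximation}
\label{sec:hard}

In this section all attributes take values in $\{0,1\}$. We first describe
and analyze the gadget on its own, and then attach copies of it to a common
root.

\subsection{The expert gadget}

Fix integers $s,r,Y\ge2$, and put
\[
K=16sY,\qquad \rho=\lceil8s\ln r\rceil,\qquad
Q=4\rho(\lfloor\log Y\rfloor+1),\qquad M=2K^{Q+1}.
\]
A gadget is specified by the following data:
\begin{itemize}
\item a nonempty set $\Y$ of at most $Y$ {\em types}, where each type has its
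  own $M$ attributes, called its {\em clones};
\item a set $R$ of at most $r$ {\em experts};
\item for each type $y$, a {\em target} bit $\beta(y)$ and a set
  $N_y\subseteq R$ of experts that $y$ {\em needs}.
\end{itemize}

\begin{definition}
A {\em move} is a function from $R$ to the set of clones. We say that each
expert {\em names} its image. The {\em gadget} is the rooted tree of depth
$M$ in which every node of depth less than $M$ has one child edge for each
move. Nothing is prescribed at the root. At any other node $v$, a clone of
type $y$ has the prescribed value $\beta(y)$ if every expert in $N_y$ has
named this clone somewhere on the path from the root to $v$. No other values
are prescribed.
\end{definition}

If a clone starts at the root with the wrong value, it must be corrected by
the time that all the experts it needs have named it. One way to achieve
this is to follow a single expert.

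\begin{lemma}
\label{lem:complete}
Let $i\in R$. Suppose that the root is labeled so that, for every type $y$
with $i\notin N_y$, all clones of $y$ have value $\beta(y)$. Then this
labeling extends to a completion of the gadget of cost at most $1$.
\end{lemma}

\begin{proof}
Going down an edge, set the clone named by $i$ to its target and leave all
other values alone. A clone that has its target value never changes again.
Suppose that a clone of $y$ has a prescribed value at $v$. If $i\in N_y$
then $i$ has named it on the way to $v$. If $i\notin N_y$ then it has had
its target value since the root.
\end{proof}

The next lemma is a converse. A {\em hitting set} is a set $J\subseteq R$
that meets $N_y$ for every $y\in\Y$.

\begin{lemma}
\label{lem:sound}
Suppose that the gadget has a completion of cost at most $s$ in which, for
every type $y$, at least $M/2$ clones of $y$ differ from $\beta(y)$ at the
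root. Then there is a hitting set of size at most $4s^2$.
\end{lemma}

\begin{proof}
Fix the completion. We walk down from the root, choosing the moves as we go.
A clone is {\em intact} as long as it has differed from its target at every
node of the walk. Each move spoils at most $s$ intact clones.

For every type $y$ we keep a set $C_y$ of intact clones of $y$ and a set
$W_y\subseteq N_y$ of experts, with the following invariant:
\begin{quote}
every clone in $C_y$ has been named during the walk by every expert in
$N_y\setminus W_y$.
\end{quote}
At the start, $W_y=N_y$ and $|C_y|\ge K^{Q+1}$. Call a type {\em busy} if
$|W_y|\ge4s$. The walk consists of $Q$ rounds followed by one last move.

\smallskip\noindent
{\em One round.} Suppose that $|C_y|\ge K^j$ for all $y$, where $j\ge2$. We
will end the round with $|C_y|\ge K^{j-1}$ for all $y$. Let $L=2K^{j-1}$.
For each busy type $y$, split $W_y$ into $4s$ groups, each of size at least
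$\lfloor|W_y|/4s\rfloor\ge|W_y|/8s$. Also choose $4s$ disjoint batches of
$L$ clones from $C_y$, one batch for each group. This is possible because
$4sL\le K^j$.

Now take the busy types one after another and spend $L$ moves on each.
During the moves for $y$, all experts of a group name the $L$ clones of that
group's batch, one per move. Experts outside $W_y$ name arbitrary clones.

If there are $b$ busy types, the round has $bL$ moves and spoils at most
$sbL$ clones. Say that a busy type {\em fails} if each of its batches loses
more than $L/2$ clones during the round, and that it {\em succeeds}
otherwise. A type that fails loses more than $2sL$ clones. So at least half
of the busy types succeed.

For a type $y$ that succeeds, choose a batch with at least $L/2=K^{j-1}$
intact clones. Let $C_y$ consist of these clones, and remove the
corresponding group from $W_y$. For every other type, delete the spoiled
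clones from $C_y$ and keep $W_y$. Such a set loses at most $sYL=K^j/8$
clones, so at least $K^{j-1}$ remain. The invariant is preserved.

\smallskip\noindent
{\em After $Q$ rounds no type is busy.} Each success multiplies $|W_y|$ by
at most $1-1/8s$. After $\rho$ successes we have
$|W_y|\le r\exp(-\rho/8s)\le1$. So a type succeeds at most $\rho$ times.

Suppose that $b\ge1$ types are busy at some time, and that more than $b/2$
of them are still busy $4\rho$ rounds later. Each of these rounds then has
more than $b/4$ successes. This makes more than $\rho b$ successes among $b$
types, which is impossible. Hence the number of busy types at least halves
every $4\rho$ rounds, and it is zero after $Q$ rounds.

The round with index $j$ has at most $YL=K^j/8s$ moves. So all the rounds
together have fewer than $K^{Q+1}$ moves, and the walk has not reached a
leaf. At this point $|W_y|<4s$ and $|C_y|\ge K>s$ for every $y$.

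\smallskip\noindent
{\em The last move.} We claim that no $W_y$ is empty, and that no $s+1$
types have pairwise disjoint sets $W_y$. If some $W_y$ is empty, pick $s+1$
clones from $C_y$ and make any move. If $s+1$ types have pairwise disjoint
sets $W_y$, pick one clone from $C_y$ for each of them, and make a move in
which all the experts of $W_y$ name that clone. In both cases each of the
$s+1$ picked clones has now been named by all the experts that it needs. So
its target is prescribed at the new node. But the move spoils at most $s$ of
these clones, a contradiction.

Choose a maximal collection of types with pairwise disjoint sets $W_y$, and
let $J$ be the union of these sets. By the claim $|J|\le s\cdot4s$. Every
$W_y$ is nonempty, so by maximality it meets $J$. Since
$W_y\subseteq N_y$, the set $J$ is a hitting set.
\end{proof}

\subsection{The reduction (proof of Lemma~\ref{lem:reduction})}

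A {\em Label Cover} instance is a bipartite multigraph with sides $\U$ and
$\Z$, two alphabets $\Sigma$ and $\Sigma'$, and a map
$\pi_f:\Sigma\to\Sigma'$ for every edge $f$. An assignment $\sigma$ gives
labels from $\Sigma$ to $\U$ and labels from $\Sigma'$ to $\Z$. It satisfies
the edge $f=(u,z)$ if $\pi_f(\sigma(u))=\sigma(z)$. We assume that there are
no isolated vertices and that $|\Sigma|\ge2$.

\begin{theorem}[Moshkovitz and Raz~\cite{MR10}; see also~\cite{DH13}]
\label{thm:MR}
For every $\varepsilon>0$, which may depend on $N$, a 3-CNF formula of
length $N$ can be mapped to a Label Cover instance whose graph has size
$\poly(N/\varepsilon)$ and whose alphabets have size at most
$2^{\poly(1/\varepsilon)}$. The map takes deterministic time polynomial in
these two bounds. If the formula is satisfiable then some assignment
satisfies all edges. Otherwise no assignment satisfies more than an
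$\varepsilon$ fraction of them.
\end{theorem}

We apply this theorem with
\[
h=4s^2,\qquad t=h+1,\qquad \varepsilon=\frac1{4t^2h^2}.
\]

\paragraph{Tests.}
Let $z\in\Z$ have degree $\Delta$, and number its edges
$0,\dots,\Delta-1$. Choose a prime $q$ with
$\max\{\Delta,t\}\le q\le2\max\{\Delta,t\}$. For each pair
$(\phi,\psi)\in\{0,\dots,q-1\}^2$ form the {\em test} $(f_1,\dots,f_t)$, in
which $f_j$ is the edge with number $((\phi+j\psi)\bmod q)\bmod\Delta$.
Every edge at $z$ occurs in some test. In a uniformly random test at $z$ the
edges $f_j$ are pairwise independent, and each of them equals any given edge
with probability at most $\lceil q/\Delta\rceil/q\le2/\Delta$.

For a test $\tau=(f_1,\dots,f_t)$, let $u_j\in\U$ be the endpoint of $f_j$.
We call $u_1,\dots,u_t$ the vertices of $\tau$; they need not be distinct.
The set $R_\tau$ of experts of $\tau$ consists of all maps
$i:\{u_1,\dots,u_t\}\to\Sigma$ for which
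$\pi_{f_1}(i(u_1))=\dots=\pi_{f_t}(i(u_t))$.

\paragraph{The instance.}
There is a type $(u,S)$ for every $u\in\U$ and every $S\subseteq\Sigma$ with
$1\le|S|\le h$. Its intended value is $1$ if the label of $u$ lies in $S$,
and $0$ otherwise. Let $\Y_\tau$ be the set of types $(u,S)$ in which $u$ is
a vertex of $\tau$. For $i\in R_\tau$ and $y=(u,S)\in\Y_\tau$, put
$i[y]=1$ if $i(u)\in S$, and $i[y]=0$ otherwise.

We use the gadget with $r=|\Sigma|^t$ and $Y=t|\Sigma|^h$. These bound
$|R_\tau|$ and $|\Y_\tau|$, and they determine $M$. The attributes of our
instance are $M$ clones of each type. For every test $\tau$ and every map
$\beta:\Y_\tau\to\{0,1\}$, take the gadget with types $\Y_\tau$, experts
$R_\tau$, targets $\beta$, and
\[
N_y=\{i\in R_\tau:\ i[y]\neq\beta(y)\}.
\]
The tree is obtained by identifying the roots of all these gadgets.

\paragraph{Size.}
We have $1/\varepsilon=\poly(s)$, so $|\Sigma|$, $r$, $Y$ and $K$ are at
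most $2^{\poly(s)}$. Hence $Q\le\poly(s)$ and $M\le2^{\poly(s)}$. There are
$\poly(N)$ tests, because $s\le\log N$. Each test has at most $2^Y$ gadgets,
and each gadget has at most $(M+1)(YM)^{rM}$ nodes. Thus
$k\le\poly(N)\,2^{\poly(s)}$ and $n\le\poly(N)\,2^{2^{\poly(s)}}$. As
$s\ge2$, this gives the bounds of Lemma~\ref{lem:reduction} for a suitable
$C$. The tree and its prescribed values can be written down in time
polynomial in these bounds.

\begin{lemma}
\label{lem:yes}
If some assignment $\sigma$ satisfies all edges, then there is a completion
of cost at most $1$.
\end{lemma}

\begin{proof}
At the root, give every clone of $(u,S)$ the value $1$ if $\sigma(u)\in S$,
and the value $0$ otherwise. Consider the gadget for $\tau$ and $\beta$. The
restriction $i$ of $\sigma$ to the vertices of $\tau$ belongs to $R_\tau$.
If $i\notin N_y$, then the clones of $y$ have value $i[y]=\beta(y)$ at the
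root. So Lemma~\ref{lem:complete} completes this gadget at cost at most $1$.
Attributes that do not occur in the gadget keep their root values throughout
it.
\end{proof}

\begin{lemma}
\label{lem:no}
If there is a completion of cost at most $s$, then some assignment satisfies
more than an $\varepsilon$ fraction of the edges.
\end{lemma}

\begin{proof}
For each type $y$, let $A(y)$ be a value taken at the root by at least $M/2$
of its clones. For a test $\tau$, consider the gadget with targets
$\beta(y)=1-A(y)$. In this gadget $N_y=\{i: i[y]=A(y)\}$. By
Lemma~\ref{lem:sound} there is a set $J_\tau\subseteq R_\tau$ of at most $h$
experts such that
\begin{equation}
\label{eq:hit}
\text{for every } y\in\Y_\tau \text{ there is } i\in J_\tau
\text{ with } i[y]=A(y).
\end{equation}

We first attach a short list of labels to each $u\in\U$. Pick any test
$\tau$ that has $u$ as a vertex, and let $S_u=\{i(u): i\in J_\tau\}$. Then
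$1\le|S_u|\le h$, so $(u,S_u)$ is a type. Every $i\in J_\tau$ has
$i[(u,S_u)]=1$. By \eqref{eq:hit} it follows that $A(u,S_u)=1$.

Call two edges $f=(u,z)$ and $f'=(u',z)$, possibly equal, {\em compatible}
if $\pi_f(S_u)\cap\pi_{f'}(S_{u'})\neq\emptyset$. Let
$\tau=(f_1,\dots,f_t)$ be an arbitrary test. For each position $j$, applying
\eqref{eq:hit} to the type $(u_j,S_{u_j})$ gives an expert $i_j\in J_\tau$
with $i_j(u_j)\in S_{u_j}$. Since $t>h$, two positions $j\neq j'$ receive
the same expert $i$. By the definition of $R_\tau$ we have
$\pi_{f_j}(i(u_j))=\pi_{f_{j'}}(i(u_{j'}))$. So every test has two positions
whose edges are compatible.

Fix $z\in\Z$, of degree $\Delta$. There are $\binom t2$ pairs of positions,
so some fixed pair is compatible in at least a $2/t^2$ fraction of the tests
at $z$. A given ordered pair of edges occupies these two positions with
probability at most $4/\Delta^2$. Hence at least $\Delta^2/(2t^2)$ ordered
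pairs of edges at $z$ are compatible. In particular some edge $f'=(u',z)$ is
compatible with at least $\Delta/(2t^2)$ edges. The set $\pi_{f'}(S_{u'})$
has at most $h$ elements. So one of them lies in $\pi_f(S_u)$ for at least
$\Delta/(2t^2h)$ edges $f=(u,z)$. Let this element be $\sigma(z)$.

Finally, choose each $\sigma(u)$ uniformly from $S_u$. Each of the edges
just counted is satisfied with probability at least $1/h$. Summing over $z$,
the expected fraction of satisfied edges is at least
$1/(2t^2h^2)>\varepsilon$.
\end{proof}

Lemma~\ref{lem:reduction} follows from Theorem~\ref{thm:MR}, the size
bounds, and Lemmas~\ref{lem:yes} and~\ref{lem:no}. \qed

\section{The integrality gap}
\label{sec:gap}

The upper bound in Theorem~\ref{thm:gap} is Lemmas~\ref{lem:marks}
and~\ref{lem:round}. The lower bound in terms of $k$ alone is due to Rabani
et al.~\cite{RSS08}. We also need to know the size of the tree, so we give a
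construction. It writes out the standard adversary for cup games as a tree.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For an integer $s\ge1$ let $\kappa=s4^s$. Consider all chains
\[
[\kappa]=B_0\supset B_1\supset\dots\supset B_j,\qquad 0\le j\le2s-1,
\]
in which each set has half the size of the previous one. The smallest
possible size is $2s$. For each chain make a path with $|B_j|/2s$ edges of
capacity $1$. The path of the chain $(B_0)$ hangs from the root. Every other
path hangs from the lower end of the path of the chain obtained by dropping
its last set.

There are $\kappa$ attributes, and all have prescribed value $0$ at the
root. At the leaf that ends the path of a chain with $j=2s-1$, the
attributes in $B_{2s-1}$ have prescribed value $1$. Thus the paths to be cut
all join the root to a leaf.

On the path of a chain that ends in $B_j$, set $x_{a,e}=1/|B_j|$ for
$a\in B_j$, and $x_{a,e}=0$ otherwise. Every edge has fractional load $1$.
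An attribute prescribed at a leaf collects length $1/2s$ on each of the $2s$
paths above that leaf. So $x$ is feasible for \eqref{eq:LP}.

Now take a completion of cost at most $s$. Along the path of a chain that
ends in $B_j$, at most $|B_j|/2$ attributes change. Starting from $B_0$, we
can therefore always choose $B_{j+1}$ among the attributes of $B_j$ that
have not changed so far. At the leaf reached in this way some attribute of
$B_{2s-1}$ still has value $0$, a contradiction. Hence the optimum exceeds
$s$.

For each $j$ there are at most $2^{\kappa+\kappa/2+\cdots}\le2^{2\kappa}$
chains, and each path has at most $\kappa/2s$ edges. So the tree has at most
$1+\kappa2^{2\kappa}\le2^{3\kappa}$ nodes. Given $n$ and $k$, take the
largest $s$ with $\kappa\le k$ and $2^{3\kappa}\le n$. Then
$s=\Omega(\min\{\log k,\log\log n\})$. If no such $s$ exists, the claimed
lower bound is a constant and holds trivially.
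\end{proof}

\section{Concluding Remarks}

The integrality gap of \eqref{eq:LP} is now known up to a constant factor.
The best polynomial-time ratio is known only up to its exponent: in terms of
$n$ it lies between $(\log\log n)^\gamma$ and $O(\log\log n)$. We have not
tried to optimize $\gamma$. The present proof loses polynomial factors in
$s$ in three places, namely the number of rounds and the size of the hitting
set in Lemma~\ref{lem:sound}, and the alphabet size in
Theorem~\ref{thm:MR}.

Is a ratio of $o(\log\log n)$ achievable? Such an algorithm would have to go
beyond \eqref{eq:LP}. The instances of Section~\ref{sec:gap} do not rule it
out, since binary taxonomy labeling can be solved exactly in time
$4^k\poly(n,k)$ by dynamic programming over the labels of the nodes.

\end{document}
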